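\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the strengthened Cauchy--Schwarz inequality]
{On the optimal constant in the strengthened Cauchy--Schwarz inequality
for simplicial finite elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Strengthened Cauchy--Bunyakowski--Schwarz inequality,
angle between subspaces, hierarchical bases, Freudenthal subdivision,
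multilevel methods}

\begin{abstract}
We determine the smallest possible angle, in the energy scalar product,
between linear finite elements on a simplicial mesh and their hierarchical
complement on a uniformly refined mesh. The result is an explicit formula,
valid in every dimension $n$ and for every refinement factor $m$. It covers
all element shapes and all symmetric nonnegative second order forms with
elementwise constant coefficients. For $m=2$ the squared cosine of the angle
is $1-2^{2-n}/(n+2)$. In three dimensions the reciprocal of the squared sine
grows like $m^2\log m$, whereas the known bound grows like $m^4$. We also
prove the conjecture of Brandts, Korotov and K\v{r}\'{\i}\v{z}ek on the
constant for the Laplacian on the Kuhn triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Two-level methods for finite element equations have been analyzed by means of
a strengthened Cauchy--Schwarz inequality since the papers
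\cite{BankDupont,MaitreMusy,AxGus}. The finite element space is split into a
coarse space and a complement, and the coupling between the two is measured by
the cosine of an angle. This number governs the convergence of two-level and
multilevel iterations \cite{AxVas,EijVas}, and it enters the constants of
hierarchical error estimators \cite{BankSmith}. In this paper we compute its
worst case value for linear elements on simplices.

Let $T\subset\R^n$, $n\geq2$, be a simplex. For an integer $m\geq2$, the
Freudenthal subdivision cuts each edge of $T$ into $m$ equal parts and $T$
itself into $m^n$ simplices. The case $m=2$ is known as red refinement. We
shall work with:
\begin{itemize}
\item the space $V$ of continuous functions on $T$ which are affine on each of
the small simplices,
\item the operator $I$ which assigns to a function its affine interpolant at
the vertices of $T$,
\item the \emph{admissible forms}
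\begin{equation}\label{e:form}
a(u,v)=\int_T\cA(\nabla u,\nabla v)\,dx,\qquad u,v\in V^r,
\end{equation}
where $r\geq1$ and $\cA$ is a constant symmetric nonnegative bilinear form on
$\R^{r\times n}$.
\end{itemize}
Anisotropic diffusion and linear elasticity are both of the type
(\ref{e:form}). We write $a[u]=a(u,u)$. The constant in question is the least
$\gamma=\gamma(a)\geq 0$ such that
\begin{equation}\label{e:cbs}
|a(v,w)|\leq\gamma\sqrt{a[v]\,a[w]}
\qquad\text{for } v,w\in V^r \text{ with } Iv=v,\ Iw=0 .
\end{equation}
It compares $a$ with its block diagonal part $a'[u]=a[Iu]+a[u-Iu]$ through
\[
(1-\gamma)\,a'[u]\leq a[u]\leq(1+\gamma)\,a'[u].
\]
The results are easier to state in terms of
\[
\kappa(a)=\frac1{1-\gamma(a)^2},\qquad \kappa_{n,m}=\sup\kappa(a),
\]
where the supremum is taken over all $n$-simplices and all admissible forms.

We recall what is known. In the plane Maitre and Musy \cite{MaitreMusy} proved
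$\gamma^2\leq3/4$ for the Laplacian and $m=2$. The same bound for elasticity is
due to Achchab and Maitre \cite{AchMai}. For general $m$ it becomes
$\kappa(a)\leq m^2$, see Axelsson and Blaheta \cite{AxBla}. In three dimensions
the problem was studied in \cite{AALS,Blaheta}. The best estimate known to us
is that of Blaheta \cite{Blaheta},
\begin{equation}\label{e:blaheta}
\gamma(a)^2\leq1-\frac{2}{m^4+m^2},\qquad\text{that is,}\qquad
\kappa(a)\leq\frac{m^4+m^2}{2}.
\end{equation}
Higher dimensions were considered by Brandts, Korotov and
K\v{r}\'{\i}\v{z}ek \cite{BKK05,BKK07}. For the Laplacian on the red refined
Kuhn triangulation they conjectured that
\begin{equation}\label{e:bkk}
\gamma^2=1-2^{1-n}
\end{equation}
for all $n$. For $n\geq4$ we know of no earlier bound which is uniform in the
shape of the elements or in the coefficients.

Our main result gives $\kappa_{n,m}$ exactly. Let $\cZ_j$ be the set of all
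$j$-tuples $\vartheta=(\vartheta_1,\dots,\vartheta_j)$ of nonzero residues
modulo $m$ whose sum is zero, and put
\begin{equation}\label{e:Delta}
\Delta(\vartheta)=\sum_{J\subset\{1,\dots,j\}}\binom{j}{|J|}^{-1}
\sin^2\Big(\frac{\pi}{m}\sum_{i\in J}\vartheta_i\Big).
\end{equation}
We prove in Theorem \ref{t:main} that
\begin{equation}\label{e:main}
\kappa_{n,m}=1+\sum_{j=2}^n\binom nj\binom{j+1}{2}
\sum_{\vartheta\in\cZ_j}\frac1{\Delta(\vartheta)} .
\end{equation}
On every simplex this value is attained by the form
$\int_T\dv u\,\dv v\,dx$.

For $n=2$ the formula returns the known value $m^2$. For $n=3$ it is compared
with (\ref{e:blaheta}) in Table \ref{tab}. The two agree for red refinement,
and then they separate.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
$m$ & bound (\ref{e:blaheta}) & $\kappa_{3,m}$\\\hline
2 & 10 & 10\\
3 & 45 & 33\\
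4 & 136 & 73\\
5 & 325 & $1451/11\approx131.9$\\
$m\to\infty$ & $\sim\frac12m^4$ & $\sim\frac{6\sqrt3}{\pi}\,m^2\log m$\\\hline
\end{tabular}\\[1em]
\caption{The known bound and the optimal constant for tetrahedra.}\label{tab}
\end{center}
\end{table}

The proofs in \cite{AxBla,Blaheta} express the coarse gradient as a particular
linear combination of fine gradients. We start from the same comparison of
gradients, but we treat it as an extremal problem for circulations on a
directed graph. The small simplices are then indexed by words in $m$ letters,
as in the work of Edelsbrunner and Grayson \cite{EdGr}. The new observation is
that the Fourier transform in these letters splits the extremal problem into
small blocks, each of which can be solved in closed form.

The consequences may be summarized as follows.
\begin{itemize}
\item For red refinement, $\gamma(a)^2\leq1-2^{2-n}/(n+2)$ for every admissible
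form. This cannot be improved even for scalar diffusion.
\item As $m\to\infty$, the constant $\kappa_{n,m}$ has the order $m^2$ for
$n=2$, $m^2\log m$ for $n=3$, and $m^{n-1}$ for $n\geq4$. Scalar diffusion
already shows these orders.
\item The conjecture (\ref{e:bkk}) is true. It has a short direct proof, which
is given in Section \ref{s:model}.
\end{itemize}

\section{The notation and preliminaries}\label{s:prel}

We first restate (\ref{e:cbs}) as a bound for the interpolation operator. This
step is standard, cf.\ \cite{EijVas}. We include it since our forms may be
degenerate.

\begin{lemma}\label{l:kappa}
The number $\kappa(a)\in[1,\infty]$ is the infimum of all $\kappa\geq1$ such
that
\begin{equation}\label{e:stab}
a[Iu]\leq\kappa\,a[u],\qquad u\in V^r .
\end{equation}
If $\cA_k\to\cA$, then the corresponding forms satisfy
$\liminf_k\kappa(a_k)\geq\kappa(a)$.
\end{lemma}

\begin{proof}
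Inequality (\ref{e:stab}) says that
\[
t^2a[w]+2t\,a(v,w)+(1-1/\kappa)\,a[v]\geq0,\qquad t\in\R,
\]
whenever $Iv=v$ and $Iw=0$. This holds if and only if
$a(v,w)^2\leq(1-1/\kappa)\,a[v]\,a[w]$. For the second assertion pass to the
limit in (\ref{e:stab}) with $u$ fixed.
\end{proof}

An affine change of variables preserves the class of admissible forms. Unless
stated otherwise we therefore take
\begin{equation}\label{e:T}
T=\{x\in\R^n: m\geq x_1\geq x_2\geq\dots\geq x_n\geq0\}.
\end{equation}
Put $N=n+1$. Let $e_1,\dots,e_n$ be the coordinate vectors and let
$e_0=-(e_1+\dots+e_n)$. The vertices of $T$ are $v_0=0$ and
$v_j=m(e_1+\dots+e_j)$. With indices read modulo $N$ we have
\[
v_j-v_{j-1}=m\,e_j,\qquad j=0,\dots,n.
\]
We write $\partial_j$ for the derivative along $e_j$, so that
$\partial_0=-(\partial_1+\dots+\partial_n)$.

The hyperplanes $x_i\in\Z$ and $x_i-x_k\in\Z$ cut $\R^n$ into the
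\emph{Kuhn simplices}
\begin{equation}\label{e:kuhn}
\operatorname{conv}\{p,\;p+e_{\sigma(1)},\;\dots,\;
p+e_{\sigma(1)}+\dots+e_{\sigma(n)}\}.
\end{equation}
Here $p\in\Z^n$ is the \emph{base point} and $\sigma$ is a permutation of
$\{1,\dots,n\}$. The facets of $T$ lie in these hyperplanes. Hence $T$ is a
union of Kuhn simplices, which we call its \emph{cells}. There are $m^n$ cells,
each of volume $1/n!$. This is the Freudenthal subdivision
\cite{Freudenthal,Bey,EdGr}. It is carried to any other simplex with ordered
vertices by the affine map which respects the order.

\begin{definition}
A \emph{node} is a point of $T\cap\Z^n$. An \emph{arc of type} $j$, where
$0\leq j\leq n$, is an ordered pair of nodes $(p,p+e_j)$. The $m$ arcs of type
$j$ which lie on the segment $[v_{j-1},v_j]$ are called \emph{main arcs}.
\end{definition}

The vertices of the cell (\ref{e:kuhn}) form a closed walk with the steps
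$e_{\sigma(1)},\dots,e_{\sigma(n)},e_0$. We call these steps the arcs of the
cell. Conversely, a closed walk through the nodes which uses each type exactly
once is the walk of a cell, as one sees by starting it just after the step of
type $0$.

A function $f\in V$ is given by arbitrary values at the nodes. For an arc we
put $df(p,p+e_j)=f(p+e_j)-f(p)$. Then
\begin{equation}\label{e:deriv}
\begin{aligned}
\partial_jf|_\tau&=df(\text{the arc of type $j$ of the cell $\tau$}),\\
\partial_jIf&=\frac1m\sum_{\substack{e\text{ main arc}\\\text{of type }j}}df(e).
\end{aligned}
\end{equation}

\begin{remark}\label{r:global}
Consider a conforming simplicial mesh whose vertices are numbered globally. The
subdivisions of its elements then match. Let $\cA$ be constant on each element,
with arbitrary jumps between elements. Summing (\ref{e:cbs}) over the elements
and using the Cauchy--Schwarz inequality, we see that the constant for the
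whole mesh is at most the largest of the local constants. Thus all our upper
bounds hold for such meshes.
\end{remark}

\section{Circulations and the angle between the subspaces}\label{s:circ}

In this section we remove the coefficients from the problem and rewrite it as
an inequality on a finite abelian group.

Let $\delta$ be a real function on the arcs. Its circulations around a cell
$\tau$ and around $T$ are
\[
S_\delta(\tau)=\sum_{e\text{ arc of }\tau}\delta(e),\qquad
L_\delta=\frac1m\sum_{e\text{ main arc}}\delta(e).
\]
We have normalized the second one by the factor $1/m$. Let $\kappa^*$ be the
least constant, a priori possibly infinite, such that
\begin{equation}\label{e:kstar}
L_\delta^2\leq\kappa^*\,\frac1{m^n}\sum_\tau S_\delta(\tau)^2
\qquad\text{for all }\delta .
\end{equation}
The choice $\delta=1$ shows that $\kappa^*\geq1$.

\begin{lemma}\label{l:circ}
We have $\kappa_{n,m}=\kappa^*$. On every simplex the form
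$a(u,v)=\int\dv u\,\dv v\,dx$ satisfies $\kappa(a)=\kappa^*$.
\end{lemma}

\begin{proof}
A nonnegative quadratic form is a sum of squares of linear functionals. So it
suffices to prove (\ref{e:stab}) with $\kappa=\kappa^*$ when
$\cA(G,G)=\ell(G)^2$ and $\ell$ is linear. Given $u\in V^r$, we can write
\[
\ell(\nabla u)=\sum_{j=1}^n\partial_jf_j,\qquad
\ell(\nabla Iu)=\sum_{j=1}^n\partial_jIf_j ,
\]
where the $f_j\in V$ are linear combinations of the components of $u$. Let
$\delta=df_j$ on the arcs of type $j\geq1$ and $\delta=0$ on the arcs of type
$0$. By (\ref{e:deriv}) we have $\ell(\nabla u)|_\tau=S_\delta(\tau)$ and
$\ell(\nabla Iu)=L_\delta$. Now (\ref{e:kstar}) gives (\ref{e:stab}).

Conversely, let $\delta$ be arbitrary. The arcs of a fixed type $j$ form
disjoint straight paths. Hence there is $f_j\in V$ with $\delta=df_j$ on these
arcs. Put $u=(f_1-f_0,\dots,f_n-f_0)$. Then
\[
\dv u=\sum_{j=0}^n\partial_jf_j,\qquad \dv Iu=\sum_{j=0}^n\partial_jIf_j,
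\]
so that $\dv u|_\tau=S_\delta(\tau)$ and $\dv Iu=L_\delta$. This proves the
last assertion for $T$. For the simplex $BT+c$ use the field $u'$ defined by
$u'(Bx+c)=Bu(x)$, which has the same divergence.
\end{proof}

Write $\Z_m=\Z/m\Z$, and let $[s<t]$ be $1$ if $s<t$ and $0$ otherwise. A
function $F$ on $\Z_m^n$ is called \emph{symmetric} if it is invariant under
permutations of its arguments. For such a function we define
\begin{align}
S_F(w)&=\sum_{t=1}^NF\big((w_s-w_t+[s<t])_{s\neq t}\big),
\qquad w\in\Z_m^N,\label{e:SF}\\
L_F&=\frac Nm\sum_{k\in\Z_m}F(k,\dots,k).\label{e:LF}
\end{align}

\begin{lemma}\label{l:words}
The number $\kappa^*$ is the least constant such that
\begin{equation}\label{e:words}
|L_F|^2\leq\kappa^*\,\frac1{m^N}\sum_{w\in\Z_m^N}|S_F(w)|^2
\end{equation}
for all symmetric $F:\Z_m^n\to\C$.
\end{lemma}

\begin{proof}
Both sides of (\ref{e:words}) are additive over the real and imaginary parts of
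$F$, so we may assume that $F$ is real.

Let $\rho$ be the affine map with $\rho v_j=v_{j+1}$ for all $j$ modulo $N$.
Its linear part takes $e_j$ to $e_{j+1}$. The barycentric coordinates of a
point $p$, multiplied by $m$, are
\[
y_0=m-p_1,\qquad y_i=p_i-p_{i+1}\quad(1\leq i<n),\qquad y_n=p_n,
\]
and $\rho$ permutes them cyclically. Therefore $\rho$ permutes the nodes, and
it maps the arcs of type $j$ onto the arcs of type $j+1$. It permutes the main
arcs. It also permutes the cells, by their description as closed walks. If we
replace $\delta$ by its average over the powers of $\rho$, then $L_\delta$ is
unchanged and, by convexity, $\sum_\tau S_\delta(\tau)^2$ does not increase. So
in (\ref{e:kstar}) it is enough to consider $\rho$-invariant $\delta$.

We next describe these functions. For a node $p$ put $p_0=0$. Define the
\emph{label} of the arc $(p,p+e_j)$ to be the multiset of the $n$ residues
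\[
p_i-p_j \pmod m,\qquad i\in\{0,\dots,n\}\setminus\{j\}.
\]
We have $y_i\equiv p_i-p_{i+1}\pmod m$ for all $i$ modulo $N$. Hence the label
consists of the residues of $-(y_j+\dots+y_{j+k-1})$, $k=1,\dots,n$, and it is
preserved by $\rho$. Every $\rho$-orbit of arcs contains exactly one arc of
type $0$. The arcs of type $0$ start at the integer points with
$m\geq p_1\geq\dots\geq p_n\geq1$, and every multiset of $n$ residues is the
label of exactly one of them. Consequently the $\rho$-invariant functions are
exactly those of the form
\[
\delta(e)=F(\text{label of }e),\qquad F\text{ symmetric}.
\]
The main arcs of type $0$ start at $(k,\dots,k)$, $k=1,\dots,m$. It follows
that $L_\delta=L_F$.

It remains to treat the cells. To the cell (\ref{e:kuhn}) we assign the word
\[
(w_1,\dots,w_n)=(p_{\sigma(1)},\dots,p_{\sigma(n)})\in\{0,\dots,m-1\}^n .
\]
This assignment is a bijection. Indeed, the permutations of the coordinates act
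on the Kuhn simplices in the cube $[0,m]^n$. The barycenter of such a simplex
has distinct coordinates, so each orbit contains exactly one cell of $T$. Each
orbit also contains exactly one simplex with $\sigma=\mathrm{id}$, and the base
point of that simplex is the word of the cell.

Put $w_N=0$ and $\sigma(N)=0$. For $t=1,\dots,N$, the $t$-th arc of the cell
has type $\sigma(t)$. It starts at the node whose coordinate with index
$\sigma(s)$ equals $w_s+[s<t]$. Its label is therefore the argument of the
$t$-th term in (\ref{e:SF}), and $S_\delta(\tau)=S_F(w)$. Finally, $S_F(w)$
does not change when the same residue is added to all entries of $w$. So the
mean of $S_F^2$ over the words with $w_N=0$ equals its mean over $\Z_m^N$.
\end{proof}

\section{Computing the optimal constant}\label{s:main}

Put $\zeta=e^{2\pi i/m}$. Let $\Theta$ be the set of all $\theta\in\Z_m^N$ with
$\theta_1+\dots+\theta_N=0$. For $\theta\in\Theta$ and $f:\Z_m\to\C$ define
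\begin{equation}\label{e:R}
R_f(\theta)=\sum_{t=1}^Nf(\theta_t)\,\zeta^{\theta_1+\dots+\theta_{t-1}} .
\end{equation}
These sums will turn out to be the Fourier coefficients of $S_F$. We need to
minimize their mean square over the rearrangements of $\theta$. We begin with
the geometric meaning of (\ref{e:Delta}).

\begin{lemma}\label{l:polygon}
Let $\vartheta\in\cZ_j$. Arrange its entries in a uniformly random order
$\vartheta_1',\dots,\vartheta_j'$, and put
$\omega_i=\zeta^{\vartheta_1'+\dots+\vartheta_{i-1}'}$. Then
\begin{equation}\label{e:polygon}
\E\Big(j^2-\Big|\sum_{i=1}^j\omega_i\Big|^2\Big)=2j\,\Delta(\vartheta).
\end{equation}
Furthermore,
\begin{equation}\label{e:Dbounds}
\frac j2\,\sin^2\frac\pi m\leq\Delta(\vartheta)\leq\frac j2 .
\end{equation}
\end{lemma}

\begin{proof}
The entries of $\vartheta$ have sum zero, so we may read the index of
$\omega_i$ modulo $j$. Since $|\omega_i|=1$,
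\begin{equation}\label{e:pairs}
j^2-\Big|\sum_i\omega_i\Big|^2=\sum_{i<k}|\omega_i-\omega_k|^2
=\frac12\sum_{i=1}^j\sum_{l=1}^{j-1}|\omega_{i+l}-\omega_i|^2 .
\end{equation}
For fixed $i$ and $l$ we have
$|\omega_{i+l}-\omega_i|^2=4\sin^2(\frac\pi m\sum_{k\in J}\vartheta_k)$, where
$J$ is a uniformly distributed subset of $\{1,\dots,j\}$ with $l$ elements. The
empty set and the full set contribute nothing to (\ref{e:Delta}). Taking
expectations gives (\ref{e:polygon}), and with it the upper bound in
(\ref{e:Dbounds}).

Cyclically adjacent $\omega_i$ are different. Hence no value occurs more than
$j/2$ times, and at least $j^2/4$ of the pairs $i<k$ have
$\omega_i\neq\omega_k$. Each such pair contributes at least $4\sin^2(\pi/m)$ to
(\ref{e:pairs}). This proves the lower bound.
\end{proof}

\begin{lemma}\label{l:block}
Let $O\subset\Theta$ be the set of all rearrangements of a tuple which consists
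of $\vartheta\in\cZ_j$ and $\nu=N-j\geq1$ zeros. Then for every $f$
\begin{equation}\label{e:block}
\frac1{|O|}\sum_{\theta\in O}|R_f(\theta)|^2\geq
\frac{2\nu N}{j(j+1)}\,\Delta(\vartheta)\,|f(0)|^2 .
\end{equation}
Equality holds if $f(k)=-\nu f(0)/j$ for all $k\neq0$.
\end{lemma}

\begin{proof}
Regard the $N$ entries as distinguishable. The left side of (\ref{e:block}) is
then the expectation of $|R_f|^2$ for a uniformly random order of the entries.
A cyclic shift of $\theta\in\Theta$ multiplies $R_f(\theta)$ by a number of
modulus one. So we get the same expectation if we condition on the last entry
being nonzero.

After this conditioning, let $\vartheta_1',\dots,\vartheta_j'$ be the nonzero
entries in the order of their appearance. Let $g_i\geq0$ be the number of zeros
which directly precede $\vartheta_i'$. The order $\vartheta'$ is uniformly
distributed. The vector $g$ is independent of it and is uniformly distributed
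over the $\binom{N-1}{j-1}$ nonnegative integer solutions of
$g_1+\dots+g_j=\nu$. With $\omega_i$ as in Lemma \ref{l:polygon},
\[
R_f(\theta)=\sum_{i=1}^j\Big(\frac\nu j f(0)+f(\vartheta_i')\Big)\omega_i
+f(0)\sum_{i=1}^j\Big(g_i-\frac\nu j\Big)\omega_i .
\]
Given $\vartheta'$, the first sum is constant and the second has mean zero.
Hence
\begin{equation}\label{e:var}
\E|R_f|^2\geq|f(0)|^2\;
\E\Big|\sum_i\Big(g_i-\frac\nu j\Big)\omega_i\Big|^2,
\end{equation}
with equality for the function $f$ named in the lemma.

To evaluate the right side we use $\E g_i=\nu/j$ and
\[
\E\binom{g_i}2=\binom{N-1}{j-1}^{-1}\sum_{k=0}^{\nu}\binom k2
\binom{\nu-k+j-2}{j-2}
=\frac{\binom{N-1}{j+1}}{\binom{N-1}{j-1}}=\frac{\nu(\nu-1)}{j(j+1)} .
\]
Thus the variance of $g_i$ is $c\,(1-1/j)$, where $c=\nu N/(j(j+1))$. The $g_i$
are exchangeable and their sum is constant, so the covariance of two different
ones is $-c/j$. The expectation on the right of (\ref{e:var}) therefore equals
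\[
\frac cj\,\E\Big(j^2-\Big|\sum_i\omega_i\Big|^2\Big)=2c\,\Delta(\vartheta),
\]
by (\ref{e:polygon}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $n\geq2$ and $m\geq2$. For every $n$-simplex and every admissible form we
have $\gamma(a)^2\leq1-1/\kappa_{n,m}$, where
\[
\kappa_{n,m}=1+\sum_{j=2}^n\binom nj\binom{j+1}{2}
\sum_{\vartheta\in\cZ_j}\frac1{\Delta(\vartheta)} .
\]
On every simplex equality holds for $a(u,v)=\int\dv u\,\dv v\,dx$.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:circ} and \ref{l:words} we have to find the best constant in
(\ref{e:words}). Write
\[
F(z)=\sum_{\eta\in\Z_m^n}\widehat F(\eta)\,\zeta^{\eta\cdot z}.
\]
The function $F$ is symmetric if and only if $\widehat F$ is. For
$\theta\in\Theta$ let $\theta^{(t)}\in\Z_m^n$ be obtained by deleting the
$t$-th entry. For each $t$ the map $\theta\mapsto\theta^{(t)}$ is a bijection
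of $\Theta$ onto $\Z_m^n$, and
\[
\sum_{s\neq t}\theta_s\,(w_s-w_t+[s<t])
=\theta\cdot w+\theta_1+\dots+\theta_{t-1}\qquad\text{in }\Z_m .
\]
Inserting the expansion of $F$ in (\ref{e:SF}) and (\ref{e:LF}) we obtain
\begin{align}
S_F(w)&=\sum_{\theta\in\Theta}\zeta^{\theta\cdot w}
\sum_{t=1}^N\widehat F(\theta^{(t)})\,\zeta^{\theta_1+\dots+\theta_{t-1}},
\label{e:Shat}\\
L_F&=N\sum_{\eta_1+\dots+\eta_n=0}\widehat F(\eta)
=\sum_{\theta\in\Theta}\ \sum_{t:\,\theta_t=0}\widehat F(\theta^{(t)}).
\label{e:Lhat}
\end{align}

Split $\Theta$ into orbits $O$ under permutations of the entries. The multiset
of the entries of $\theta^{(t)}$ determines the pair consisting of the orbit of
$\theta$ and the residue $\theta_t$, and it is determined by this pair. A
symmetric $\widehat F$ is thus the same as a family of freely chosen numbers
$f_O(k)$, one for each orbit $O$ and each residue $k$ occurring in its tuples,
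through
\[
\widehat F(\theta^{(t)})=f_O(\theta_t),\qquad\theta\in O .
\]
Let $\nu_O$ be the number of zeros in a tuple from $O$. By Parseval's identity,
(\ref{e:Shat}) and (\ref{e:Lhat}) give
\[
\frac1{m^N}\sum_w|S_F(w)|^2=\sum_O\sum_{\theta\in O}|R_{f_O}(\theta)|^2,
\qquad
L_F=\sum_O|O|\,\nu_O\,f_O(0).
\]

The orbits with $\nu_O=0$ do not enter $L_F$, and for them the best choice is
$f_O=0$. For each of the other orbits, the minimum of
$\sum_{\theta\in O}|R_{f_O}(\theta)|^2$ with $f_O(0)$ prescribed has the form
$|O|\,\mu_O\,|f_O(0)|^2$. For $O=\{0\}$ we have $\mu_O=N^2$. In all remaining
cases $\mu_O>0$ is the constant in (\ref{e:block}), because a tuple from
$\Theta$ cannot have exactly one nonzero entry. The Cauchy--Schwarz inequality,
together with its case of equality, now yields
\[
\kappa^*=\sum_{O:\,\nu_O\geq1}\frac{|O|\,\nu_O^2}{\mu_O}.
\]

The orbit $\{0\}$ contributes $1$. Any other orbit in this sum corresponds to
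an orbit $O'\subset\cZ_j$ with $2\leq j\leq n$. Then $|O|=\binom Nj|O'|$ and
$\nu_O=N-j$. For $\vartheta\in O'$ the contribution is
\[
\binom Nj|O'|\,\frac{N-j}{N}\,\frac{j(j+1)}{2\Delta(\vartheta)}
=\binom nj\binom{j+1}2\frac{|O'|}{\Delta(\vartheta)} .
\]
Summation over $O'$ and $j$ completes the proof.
\end{proof}

\begin{remark}
Consider isotropic linear elasticity with Lam\'e constants $\lambda,\mu>0$.
Divide the form by $\lambda$ and let $\lambda/\mu\to\infty$. By Lemma
\ref{l:kappa} and Theorem \ref{t:main}, $\kappa(a)$ tends to $\kappa_{n,m}$. So
the theorem is sharp for nearly incompressible isotropic materials, whatever
the shape of the element.
\end{remark}

\subsection{Red refinement and explicit bounds}

For $m=2$ the two bounds in (\ref{e:Dbounds}) coincide, and the sum
(\ref{e:main}) can be evaluated.

\begin{corollary}\label{c:red}
Let $\kappa^0_{n,m}=m^{n-2}\big(m+n(m-1)\big)$. Then
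\begin{equation}\label{e:two}
\kappa^0_{n,m}\leq\kappa_{n,m}\leq\frac{\kappa^0_{n,m}}{\sin^2(\pi/m)} .
\end{equation}
In particular $\kappa_{n,2}=2^{n-2}(n+2)$, and the optimal bound for red
refinement is
\[
\gamma(a)^2\leq1-\frac{2^{2-n}}{n+2}.
\]
\end{corollary}

\begin{proof}
By (\ref{e:Dbounds}) it suffices to check that
\[
1+\sum_{j=2}^n\binom nj(j+1)\,|\cZ_j|=\kappa^0_{n,m}.
\]
The left side is the sum of $1+\#\{i:\eta_i\neq0\}$ over all $\eta\in\Z_m^n$
with $\eta_1+\dots+\eta_n=0$. There are $m^{n-1}$ such tuples, and for each $i$
exactly $(m-1)m^{n-2}$ of them have $\eta_i\neq0$.
\end{proof}

For $n=2,3,4,5$ the bound for $\gamma^2$ is $3/4$, $9/10$, $23/24$ and $55/56$,
respectively. The first two are the known values.

\begin{remark}
The algebraic multilevel iteration of Axelsson and Vassilevski \cite{AxVas}
needs a stabilizing polynomial whose degree exceeds $\sqrt{\kappa(a)}$. For
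linear complexity this degree has to stay below the factor $m^n$ by which the
number of unknowns grows from one level to the next. Since
$m+n(m-1)\leq m^n$ and $\sin(\pi/m)\geq2/m$, the estimate (\ref{e:two}) gives
$\sqrt{\kappa_{n,m}}\leq m^n/2$. So a suitable degree exists for all $n$, all
$m$ and all coefficients. The preconditioning of the complementary block is a
separate problem, which we do not address.
\end{remark}

\section{Dependence on the refinement factor}\label{s:growth}

For large $m$ neither side of (\ref{e:two}) has the right order in every
dimension. The next theorem gives the precise growth. Let $\Delta_\infty$ be
the function on the torus $(\R/\Z)^{n-1}$ defined by
\[
\Delta_\infty(x)=\sum_{J\subset\{1,\dots,n\}}\binom n{|J|}^{-1}
\sin^2\Big(\pi\sum_{i\in J}x_i\Big),\qquad x_n=-(x_1+\dots+x_{n-1}).
\]

\begin{theorem}\label{t:growth}
We have $\kappa_{2,m}=m^2$. As $m\to\infty$,
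\begin{align}
\kappa_{3,m}&=\frac{6\sqrt3}{\pi}\,m^2\log m+O(m^2),\label{e:n3}\\
\kappa_{n,m}&=\big(c_n+o(1)\big)\,m^{n-1},\qquad n\geq4,\label{e:n4}
\end{align}
where $c_n=\binom{n+1}2\int_{(\R/\Z)^{n-1}}\Delta_\infty(x)^{-1}dx$ is finite
and positive.
\end{theorem}

\begin{proof}
For $\vartheta=(k,-k)$ we have $\Delta(\vartheta)=\sin^2(\pi k/m)$. The
classical identity $\sum_{k=1}^{m-1}\sin^{-2}(\pi k/m)=(m^2-1)/3$ shows that
the term $j=2$ in (\ref{e:main}) equals $\binom n2(m^2-1)$. This settles the
case $n=2$.

For $j=3$ we have $\Delta(\vartheta)=\frac23\sum_i\sin^2(\pi\vartheta_i/m)$.
Hence
\begin{equation}\label{e:k3}
\kappa_{3,m}=3m^2-2+9\sum_{k,l}\frac1{s(k/m,l/m)},
\end{equation}
where $s(x)=\sin^2\pi x_1+\sin^2\pi x_2+\sin^2\pi(x_1+x_2)$. The sum runs over
the integers $k,l\in(-m/2,m/2]$ for which $k$, $l$ and $k+l$ are nonzero modulo
$m$.

Put $Q(x)=x_1^2+x_1x_2+x_2^2$. On the square $[-\frac12,\frac12]^2$ we have
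$s(x)\geq4|x|^2$ and $s(x)=2\pi^2Q(x)+O(|x|^4)$. Therefore
$1/s=1/(2\pi^2Q)+O(1)$ on this square, away from the origin. The excluded pairs
$(k,l)\neq(0,0)$ would contribute only $O(m^2)$, and so
\[
\kappa_{3,m}=\frac{9m^2}{2\pi^2}
\sum_{\substack{-m/2<k,l\leq m/2\\(k,l)\neq(0,0)}}\frac1{Q(k,l)}+O(m^2).
\]
The ellipse $Q\leq R^2$ has area $2\pi R^2/\sqrt3$. Comparison with an integral
shows that the last sum is $(4\pi/\sqrt3)\log m+O(1)$, which proves
(\ref{e:n3}).

For general $j$, represent $\vartheta_1,\dots,\vartheta_{j-1}$ by a vector
$k\in\Z^{j-1}$ with entries in $(-m/2,m/2]$. The sets $J$ with one element give
\begin{equation}\label{e:sing}
\Delta(\vartheta)\geq\frac{4|k|^2}{j\,m^2}.
\end{equation}
So for $j\geq4$ the sum over $\cZ_j$ in (\ref{e:main}) is $O(m^{j-1})$. Let
$n\geq4$. Then all terms with $j<n$ are $o(m^{n-1})$, and it remains to consider
\[
m^{1-n}\sum_{\vartheta\in\cZ_n}\frac1{\Delta(\vartheta)}
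=m^{1-n}\sum_k\frac1{\Delta_\infty(k/m)} .
\]
This is a Riemann sum from which $O(m^{n-2})$ points, among them the origin,
have been left out. The function $1/\Delta_\infty$ is continuous except at the
origin, where it is $O(|x|^{-2})$. By (\ref{e:sing}), the points with
$|k|\leq\varepsilon m$ contribute $O(\varepsilon^{n-3})$, uniformly in $m$. The
same bound holds for the integral over $|x|\leq\varepsilon$. Letting
$m\to\infty$ and then $\varepsilon\to0$ we obtain (\ref{e:n4}).
\end{proof}

The entries of Table \ref{tab} come from (\ref{e:k3}). For instance, for $m=3$
the sum consists of the two terms $k=l=\pm1$. Both have $s=9/4$, which gives
$\kappa_{3,3}=25+8=33$.

\begin{remark}
Carrying out $L$ successive red refinements by Freudenthal's rule produces the
subdivision with $m=2^L$, see \cite{Bey,EdGr}. By Lemma \ref{l:kappa}, the
worst case squared energy norm of interpolation across $L$ levels in three
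dimensions therefore has the order $L\,4^L$. Iterating the sharp two-level
bound gives only $10^L$.
\end{remark}

\section{Scalar model problems}\label{s:model}

The extremal form in Theorem \ref{t:main} acts on vector fields. We now turn to
the scalar forms
\begin{equation}\label{e:scalar}
a(u,v)=\int_TA\nabla u\cdot\nabla v\,dx,\qquad u,v\in V,
\end{equation}
where $A$ is a constant symmetric positive definite matrix.

\subsection{The Laplacian on the Kuhn triangulation}

The following theorem proves the conjecture (\ref{e:bkk}).

\begin{theorem}\label{t:bkk}
Let $T$ be the simplex (\ref{e:T}) and let $A$ be diagonal. Then
$\kappa(a)\leq m^{n-1}$. If $m=2$ and $A$ is the identity, then equality holds,
that is, $\gamma(a)^2=1-2^{1-n}$.
\end{theorem}

\begin{proof}
Every main arc is an arc of some cell, and a cell has only one arc of each
type. By (\ref{e:deriv}) and the Cauchy--Schwarz inequality,
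\[
(\partial_jIu)^2\leq\frac1m
\sum_{\substack{e\text{ main arc}\\\text{of type }j}}du(e)^2
\leq\frac1m\sum_\tau(\partial_ju|_\tau)^2 .
\]
Multiply by $A_{jj}\,m^n/n!$ and sum over $j=1,\dots,n$. This gives
$a[Iu]\leq m^{n-1}a[u]$.

Now let $m=2$ and let $A$ be the identity. Denote by $\beta_0,\dots,\beta_n$
the barycentric coordinates of $T$, and put
\[
u=\sum_{j=0}^n(-1)^j\max\{2\beta_j-1,0\}.
\]
The functions $2\beta_j$ are $2-x_1$, the differences $x_j-x_{j+1}$, and $x_n$.
So $u\in V$, and the $j$-th term is supported in the cell at the corner $v_j$.
These $n+1$ cells are different. We have $|\nabla(2\beta_j)|^2=1$ for $j=0,n$
and $|\nabla(2\beta_j)|^2=2$ otherwise, whence $a[u]=2n/n!$. On the other hand
$u(v_j)=(-1)^j$, so $|\partial_jIu|=1$ for $j=1,\dots,n$ and
$a[Iu]=2^nn/n!$. The quotient is $2^{n-1}$.
\end{proof}

The extremal functions on the elements of a Kuhn triangulation of a cube can be
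chosen to fit together. The resulting function has the values $\pm1$, in a
checkerboard pattern, at the coarse nodes, and it vanishes at all new nodes.
With Remark \ref{r:global} this shows that (\ref{e:bkk}) is also the exact
constant for the whole cube when no boundary conditions are imposed.

\subsection{Anisotropic diffusion}

Let $\kappa^{\mathrm{sc}}_{n,m}$ be the supremum of $\kappa(a)$ over all forms
(\ref{e:scalar}). By affine invariance it is also the supremum for the
Laplacian over all shapes of the simplex. Clearly
$\kappa^{\mathrm{sc}}_{n,m}\leq\kappa_{n,m}$. Write $H_k=1+\frac12+\dots+\frac1k$,
with $H_0=0$.

\begin{theorem}\label{t:scalar}
If $m=2$ or $n=2$, then $\kappa^{\mathrm{sc}}_{n,m}=\kappa_{n,m}$. In general
\begin{equation}\label{e:sc}
\kappa^{\mathrm{sc}}_{n,m}\geq m^{n-1},\qquad
\kappa^{\mathrm{sc}}_{3,m}\geq\tfrac16\,m^2H_m .
\end{equation}
In particular, for each $n$ the quotient
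$\kappa_{n,m}/\kappa^{\mathrm{sc}}_{n,m}$ is bounded in $m$.
\end{theorem}

\begin{proof}
For $b\in\R^n$ write $\partial_b=b\cdot\nabla$. The matrix $bb^{\mathsf T}$ is
a limit of positive definite matrices, so Lemma \ref{l:kappa} gives
\begin{equation}\label{e:rankone}
m^n(\partial_bIu)^2\leq\kappa^{\mathrm{sc}}_{n,m}
\sum_\tau(\partial_bu|_\tau)^2,\qquad u\in V .
\end{equation}
Each assertion follows from a suitable choice of $b$ and $u$.

Let $m=2$, and let $\mathcal S$ be the space of all functions $S_\delta$ on the
cells. There are $N^2$ arcs and $N(N+1)/2$ nodes, and the graph formed by the
arcs is connected. The functions $\delta=df$, $f\in V$, have zero circulations
and form a space of dimension $N(N+1)/2-1$. Hence
\[
\dim\mathcal S\leq\frac{N(N-1)}2+1 .
\]
Choose $b$ so that $0,b_1,\dots,b_n$ are distinct. Then $b$ is not parallel to
any facet of a cell. Suppose that $u\in V$ and $\partial_bu=0$. The jump of
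$\nabla u$ across an interior facet is normal to the facet and orthogonal to
$b$, so it vanishes. Thus $u$ is affine, and the kernel of $\partial_b$ in $V$
has dimension $n$. The range of $\partial_b$ therefore has dimension
\[
\frac{N(N+1)}2-n=\frac{N(N-1)}2+1 .
\]
By the first part of the proof of Lemma \ref{l:circ}, for each $u\in V$ there
is $\delta'$ with $\partial_bu=S_{\delta'}$ and $\partial_bIu=L_{\delta'}$. So
the range of $\partial_b$ lies in $\mathcal S$, and hence it equals
$\mathcal S$. Given any $\delta$, we can thus find $u$ with
$S_{\delta'}=S_\delta$. Since $\kappa^*$ is finite, (\ref{e:kstar}) applied to
$\delta-\delta'$ shows that $L_{\delta'}=L_\delta$. Comparing
(\ref{e:rankone}) with (\ref{e:kstar}) we get
$\kappa^{\mathrm{sc}}_{n,2}\geq\kappa^*=\kappa_{n,2}$.

Let $n=2$. Take $b=e_1-e_2$, and let $u$ have the nodal values $(x_1+x_2)^2$.
Then $\partial_bu=\pm2$ on every cell, while $\partial_bIu=-2m$. So
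$\kappa^{\mathrm{sc}}_{2,m}\geq m^2=\kappa_{2,m}$.

For the first inequality in (\ref{e:sc}) take $b=e_1$. Let $u$ equal $x_1$ at
the nodes on $[v_0,v_1]$ and vanish at the other nodes. Among the arcs of type
$1$ we have $du=1$ on the $m$ main arcs and $du=0$ on the rest. Each of these
main arcs belongs to only one cell. Indeed, $x_2=\dots=x_n=0$ on the arc, so it
must be the first step in (\ref{e:kuhn}), and then the inequalities in
(\ref{e:T}) force $\sigma=\mathrm{id}$. The sum in (\ref{e:rankone}) is thus
equal to $m$, and $\partial_bIu=1$.

Finally let $n=3$. Let $f,h\in V$ have the nodal values $x_1H_{x_2}$ and
$-x_3H_{x_2}$, respectively. By (\ref{e:deriv}), $\partial_1h=0$ and
$\partial_1Ih=0$. Take $b=e_1+\varepsilon e_3$ and $u=f+h/\varepsilon$ in
(\ref{e:rankone}), and let $\varepsilon\to0$. We obtain
\[
m^3(\partial_1If+\partial_3Ih)^2\leq\kappa^{\mathrm{sc}}_{3,m}
\sum_\tau\big((\partial_1f+\partial_3h)|_\tau\big)^2 .
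\]
Here $\partial_1If=0$ and $\partial_3Ih=-H_m$. Consider a cell whose base point
has $p_2=k$, where $0\leq k<m$. On this cell each of $\partial_1f$ and
$-\partial_3h$ equals $H_k$ or $H_{k+1}$, so
$|\partial_1f+\partial_3h|\leq1/(k+1)$. There are at most $6m(k+1)$ such cells,
because $0\leq p_1<m$ and $0\leq p_3\leq k$. The sum on the right is therefore
at most $6mH_m$, and the second inequality in (\ref{e:sc}) follows.

The last assertion is now a consequence of Theorem \ref{t:growth}.
\end{proof}

\section{Conclusion}

For linear elements and Freudenthal refinement we have found the best constant
in the strengthened Cauchy--Schwarz inequality which is independent of the
element shapes and of the coefficients. The formula holds for all dimensions
and all refinement factors. It also explains why three dimensions are special.
The sum over $\cZ_j$ in (\ref{e:main}) behaves like a sum of $|k|^{-2}$ over a
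lattice of dimension $j-1$, and such a sum diverges logarithmically precisely
when $j=3$.

Two questions are left open. For scalar diffusion with $n\geq3$ and $m\geq3$ we
have determined the order of growth of the best constant, but not its value.
Moreover, our argument uses the cyclic symmetry of the Freudenthal subdivision,
so it does not give the constant for other triangulations with the same nodes.

\end{document}
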